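\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist,1]{label={\upshape(\roman*)},itemsep=0.3em,leftmargin=2.5em}

\newcommand{\nc}{\newcommand}
\nc{\D}{\mathbf{D}}
\nc{\lis}{\triangleleft}
\nc{\un}{\mathbf{1}}
\nc{\bZ}{\mathbf{Z}}
\nc{\bA}{\mathbf{A}}
\nc{\sX}{\mathcal{X}}
\nc{\sY}{\mathcal{Y}}
\nc{\sF}{\mathcal{F}}
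\nc{\sG}{\mathcal{G}}
\nc{\sH}{\mathcal{H}}
\nc{\sO}{\mathcal{O}}
\nc{\sP}{\mathcal{P}}
\nc{\cC}{\mathscr{C}}
\nc{\cE}{\mathscr{E}}
\nc{\cK}{\mathscr{K}}
\nc{\cN}{\mathscr{N}}
\nc{\cR}{\mathscr{R}}
\nc{\Sch}{\mathrm{Sch}}
\nc{\Art}{\mathrm{Art}}
\nc{\Lis}{\mathrm{Lis}}
\nc{\Sm}{\mathrm{Sm}}
\nc{\Cat}{\mathrm{Cat}}
\nc{\GL}{\mathrm{GL}}
\nc{\Nis}{\mathrm{Nis}}
\nc{\op}{\mathrm{op}}
\nc{\id}{\mathrm{id}}
\nc{\pr}{\mathrm{pr}}
\nc{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Hom}{Hom}

\title{Lisse extensions of weaves and Nisnevich descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine which six functor formalisms on schemes survive lisse extension to Artin stacks.
  Over a field, or any Nagata ring, a radditive presentable weave lisse-extends to a weave on all (higher) Artin stacks if and only if it satisfies Nisnevich descent.
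  Over an arbitrary ring the same criterion holds for weaves with Zariski descent.
  For stable weaves, the extension satisfies the proper axioms for all proper morphisms representable by algebraic spaces.
  We also construct a stable weave with Zariski descent for which neither lisse extension nor right Kan extension preserves the six operations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parskip 0.4em

\section*{Introduction}

The six operations on étale sheaves were carried over from schemes to higher Artin stacks by Y.~Liu and W.~Zheng \cite{LZ}.
For a general sheaf theory $\D$ on schemes, which need not satisfy étale descent, the natural candidate for its value on an Artin stack $\sX$ is the \emph{lisse extension}
\begin{equation}\label{eq:lisse}
  \D^{\lis}(\sX) := \varprojlim_{(S,s)\in\Lis_\sX} \D(S)
\end{equation}
of \cite{KR,Khan}.
Here $\Lis_\sX$ is the $\infty$-category of smooth morphisms $s : S \to \sX$ from schemes of finite type over the base ring $k$, and the limit is formed along $*$-inverse images.\footnote{%
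  The finiteness condition makes the limit small.
  It is not imposed in \cite{Khan}, and has no effect when $\D$ is a Zariski sheaf.
  See also Remark~\ref{rem:allcharts}.
}

A.~A.~Khan studied the six operations on $\D^\lis$ in the language of \emph{weaves}.
His main result \cite[Thm.~A]{Khan} is that a weave with étale descent lisse-extends to a weave on Artin stacks, and that a weave with Nisnevich descent lisse-extends to a weave on $\Nis$-Artin stacks.
Since \eqref{eq:lisse} makes sense for every weave, one would like to know how far the descent hypothesis can be weakened, and whether it is needed at all.
We answer this by giving a necessary and sufficient condition.
A weave is called \emph{radditive} if it takes finite disjoint unions to products.

\begin{thmX}\label{thm:A}
  Let $k$ be a Nagata ring, for example a field, $\bZ$, or any excellent ring.
  For a radditive presentable weave $\D^*_!$ on schemes locally of finite type over $k$, the following conditions are equivalent:
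  \begin{thmlist}
    \item\label{A:nis}
    $\D^*_!$ satisfies Nisnevich descent.

    \item\label{A:weave}
    $\D^*_!$ extends to a presentable weave on all (higher) Artin stacks, whose value on every $\sX$ is the limit \eqref{eq:lisse}.

    \item\label{A:weak}
    $\D^*$ extends to a presheaf of presentably symmetric monoidal $\infty$-categories on Deligne--Mumford stacks, which admits $\sharp$-direct image for smooth representable morphisms, and such that the functors $s^*$, $(S,s)\in\Lis_\sX$, are jointly conservative for every $\sX$.
  \end{thmlist}
  The extension in \ref{A:weave} is then essentially unique.

  Over an arbitrary ring $k$, condition \ref{A:nis} still implies \ref{A:weave}, \ref{A:weak} and uniqueness, and the three conditions are equivalent for weaves satisfying Zariski descent.
\end{thmX}

Radditivity cannot be omitted: a nontrivial constant weave satisfies \ref{A:weave} but is not a sheaf.
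We do not know whether the Zariski hypothesis in the last sentence can be omitted.

The new implication is \ref{A:weak} $\Rightarrow$ \ref{A:nis}, proved in Sect.~\ref{sec:nec}.
It rests on the vanishing of $H^1_{\text{ét}}(-,\bZ)$ on normal schemes.
Using Weil restrictions of $B\bZ$, we build morphisms $T \to \sX$ which can factor through a smooth chart of $\sX$ only after two prescribed closed subsets of a finite $T$-scheme have been separated by an open and closed subset.
Such separations suffice to refine every Zariski covering, and then every Nisnevich covering.
In geometric terms, the Nisnevich topology is the \emph{coarsest} one in which all Artin stacks are covered by their smooth charts (Corollary~\ref{cor:coarsest}).
As in \cite[\S 7.1]{Khan} we put no separation conditions on stacks, and the stacks used in this argument are not quasi-separated.

The implication \ref{A:nis} $\Rightarrow$ \ref{A:weave} is Khan's theorem combined with the fact that every Artin stack is $\Nis$-Artin.
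For $1$-Artin stacks this fact is due to Chowdhury--D'Angelo \cite{CD} and Deshmukh--Hall \cite{DH}, following \cite[\S 6]{LMB}, and higher stacks are taken up in \cite[\S 5]{CD}.
We include a short proof along the same lines and claim no novelty for it.
Other constructions of motivic six operations on stacks can be found in \cite{Chowdhury,CD,Hormann}.

Starting from a weave on schemes, the extension theorem of \cite{Khan} yields the proper axioms for proper morphisms representable by \emph{schemes}.
In \cite[\S 7]{Khan} the case of algebraic spaces is part of the input.
We show that for stable weaves it is automatic.

\begin{thmX}\label{thm:B}
  Let $k$ be any ring and $\D^*_!$ a stable presentable weave on schemes satisfying Nisnevich descent.
  Its lisse extension admits $*$-direct image for every proper morphism of Artin stacks that is representable by algebraic spaces.
\end{thmX}

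The point is that the localization axiom is not assumed.
With that axiom, reductions of this kind by Chow's lemma are standard \cite[\S 2.3]{CiD}.
Our argument is close in spirit to the use of descendability in \cite{KhanDesc}; see also \cite{Zhang} for proper morphisms of schemes in a particular theory without localization.

The term ``lisse extension'' is also used in \cite[3.2.3]{Khan} for the right Kan extension, i.e., the limit over \emph{all} schemes mapping to $\sX$.
This agrees with \eqref{eq:lisse} under Nisnevich descent, so one could hope that it is the right definition for general weaves.
It is not.

\begin{thmX}\label{thm:C}
  Over any field $k$ there is a stable presentable weave on schemes, satisfying Zariski descent, whose right Kan extension to Artin stacks does not admit $\sharp$-direct image for the smooth morphism $B\bZ \to \Spec(k)$.
  Neither its right Kan extension nor its lisse extension \eqref{eq:lisse} underlies a presentable weave on Artin stacks.
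\end{thmX}

See Sect.~\ref{sec:example}.
Over $\mathbf{Q}$, the Kan extension already fails on a stack of finite presentation (Remark~\ref{rem:BE}).

\subsection{Conventions and notation}

\subsubsection{}
We fix a commutative ring $k$ and write $\pt = \Spec(k)$.
The categories $\Sch$ and $\Art$ consist of the schemes, resp.\ Artin stacks, that are locally of finite type over $k$.
Artin stacks are meant in the usual sense: they are étale sheaves of anima which are $n$-Artin for some $n$, the $0$-Artin stacks being the algebraic spaces.
A morphism is \emph{representable}, resp.\ \emph{schematic}, if it is representable by algebraic spaces, resp.\ by schemes.

\subsubsection{}
A presheaf satisfies \emph{Zariski} or \emph{Nisnevich descent} if it is a sheaf for that topology.
A morphism $\sY \to \sX$ \emph{admits Nisnevich-local sections} if every morphism from a scheme $T$ to $\sX$ lifts to $\sY$ Nisnevich-locally on $T$.

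\subsubsection{}
Torsors are taken in the étale topology.
We will repeatedly use that $\bZ$-torsors on a normal locally noetherian scheme are trivial \cite[Exp.~IX, 3.6]{SGA4}.

\section{Weaves and descent}

\subsection{Weaves}

\subsubsection{}
We recall the definitions of \cite[\S 1]{Khan}.
Let $\cC$ be an $\infty$-category with finite limits, and $\cE$ a class of morphisms containing the isomorphisms and closed under composition, base change and diagonals.
A \emph{presentable preweave} on $(\cC,\cE)$ is a lax symmetric monoidal functor $\D^*_! : \Corr_\cE(\cC) \to \Cat$ with presentable values, for which the functors $f^*$, $f_!$ (for $f \in \cE$) and $\sF \otimes (-)$ preserve colimits.
It has underlying presheaves $\D^*$ on $\cC$ and $\D^!$ on $\cE$.
If $\cE$ is not mentioned, it consists of all morphisms.

\subsubsection{}
Let $f$ be a morphism in $\cC$ and consider all cartesian squares
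\begin{equation}\label{eq:square}
  \begin{tikzcd}
    X' \ar{r}{g}\ar{d}{p} & Y' \ar{d}{q}\\
    X \ar{r}{f} & Y.
  \end{tikzcd}
\end{equation}
The preweave \emph{admits $\sharp$-direct image} for $f$ if the following always hold:
(Sm1)~$g^*$ has a left adjoint $g_\sharp$;
(Sm2)~$g_\sharp$ satisfies the projection formula;
(Sm3)~the exchange map $g_\sharp p^* \to q^*f_\sharp$ is invertible;
(Sm4)~the exchange map $f_\sharp p_! \to q_!g_\sharp$ is invertible;
(Sm5)~$g_\sharp i_!$ is an equivalence for every section $i$ of $g$.
For a presheaf $\D^*$ the same term refers to (Sm1)--(Sm3).

It \emph{admits $*$-direct image} for $f$ if the following always hold:
(Pr1)~$g_*$ preserves colimits;
(Pr2)~$g_*$ satisfies the projection formula;
(Pr3)~$q^*f_* \to g_*p^*$ is invertible;
(Pr4)~$q_!g_* \to f_*p_!$ is invertible;
(Pr5)~$g_*i_!$ is an equivalence for every section $i$ of $g$.

A \emph{presentable weave} on a category of schemes or stacks is a presentable preweave which admits $\sharp$-direct image for smooth morphisms and $*$-direct image for proper schematic morphisms.
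It is \emph{stable} if all its values are.

\subsubsection{}\label{sssec:twist}
Take $q=f$ in (Sm4), resp.\ (Pr4), and compose with $\Delta_!$, where $\Delta$ is the diagonal of $f$.
This gives $f_\sharp \simeq f_!\,\pr_{2,\sharp}\Delta_!$, resp.\ $f_* \simeq f_!\,\pr_{2,*}\Delta_!$.
By (Sm5), resp.\ (Pr5), it follows that $f_\sharp$, resp.\ $f_*$, has the same essential image as $f_!$.
For a closed immersion $i$ we get $i_* \simeq i_!$.

\subsection{Descent}

\subsubsection{}\label{sssec:cons}
Let $\D^*_!$ be a radditive presentable weave and $p$ a smooth morphism such that $p^*$ is conservative.
Then $\D^*$ and $\D^!$ satisfy \v{C}ech descent along $p$ \cite[Lem.~2.2.3, Prop.~2.3.2]{Khan}.

\begin{lem}\label{lem:desc}
  A radditive presentable weave on $\Sch$ satisfies Zariski, resp.\ Nisnevich, descent if and only if the inverse image functors along every Zariski, resp.\ Nisnevich, covering family are jointly conservative.
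\end{lem}
\begin{proof}
  The condition is clearly necessary.
  Assume it holds, and let $T = \coprod_i T_i$ with inclusions $j_i$.
  The restriction functor $\D(T) \to \prod_i \D(T_i)$ is conservative.
  Its left adjoint $(\sF_i) \mapsto \coprod_i j_{i,\sharp}\sF_i$ is fully faithful, by (Sm3) and the triviality of $\D(\varnothing)$.
  So it is an equivalence.
  We may therefore replace a covering family by its disjoint union and apply (\ref{sssec:cons}).
\end{proof}

\subsection{Extension theorems}

\subsubsection{}\label{sssec:context}
Let $\cC \subseteq \Sch$ be a full subcategory closed under finite limits.
Fix a class of étale surjections in $\cC$, called \emph{coverings}, which contains the isomorphisms and is closed under composition and base change.
Artin stacks \emph{for this context} are defined inductively among the presheaves with \v{C}ech descent along coverings \cite[3.1.5]{Khan}.
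The $0$-Artin ones are the objects of $\cC$.
An $n$-Artin one has $(n-1)$-representable diagonal, and receives a smooth morphism from an object of $\cC$ which has sections locally with respect to coverings.

\begin{thm}[{Khan \cite[Cors.~3.2.6, 3.2.7, 3.4.7]{Khan}}]\label{thm:khan}
  A presentable weave on $\cC$ with \v{C}ech descent along coverings extends to a presentable preweave on the Artin stacks for this context.
  The extension admits $\sharp$-direct image for smooth morphisms, and $*$-direct image for proper morphisms representable in $\cC$.
  Its underlying presheaf is the right Kan extension of $\D^*$, and its value on $\sX$ is also the limit of the $\D(S)$ over the smooth morphisms $S \to \sX$ with $S \in \cC$.
\end{thm}

\begin{prop}[Liu--Zheng, Mann]\label{prop:LZM}
  Let $\D^*_!$ be a presentable preweave on $(\cC,\cE)$.
  \begin{thmlist}
    \item\label{LZM:obj}
    Let $(\cC',\cE')$ be a pair with $\cC \subseteq \cC'$ a full subcategory closed under finite limits and $\cE \subseteq \cE'$.
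    Suppose every morphism of $\cE'$ with target in $\cC$ lies in $\cE$.
    Then $\D^*_!$ has a unique extension to $(\cC',\cE')$ whose underlying presheaf is right Kan extended from $\cC$.

    \item\label{LZM:mor}
    Let $(\cC,\cE')$ be a pair with $\cE \subseteq \cE'$.
    Suppose that for every $f : X \to Y$ in $\cE'$ there is $p : U \to X$ with $p, fp \in \cE$, such that $\D^!$ satisfies \v{C}ech descent along every base change of $p$.
    Then $\D^*_!$ has a unique extension to a presentable preweave on $(\cC,\cE')$.
  \end{thmlist}
\end{prop}

See \cite[Props.~A.5.16, A.5.14]{Mann} or \cite[Props.~3.4.2, 3.4.8]{HM}.

\section{Lisse extension}

In this section $k$ is arbitrary.
We prove that condition \ref{A:nis} of Theorem~\ref{thm:A} implies \ref{A:weave} and uniqueness.
The implication \ref{A:weave} $\Rightarrow$ \ref{A:weak} is trivial.

\subsection{Atlases}

\begin{prop}[cf.\ \cite{LMB,CD,DH}]\label{prop:atlas}
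  Every Artin stack $\sX$ receives a smooth morphism from a scheme which admits Nisnevich-local sections.
\end{prop}
\begin{proof}
  Choose a smooth surjection $U \to \sX$ with $U$ a disjoint union of affine schemes.
  For $d \ge 1$ let $U^d_\sX$ be its $d$-fold fibred power, and set
  \[ U_d := (U^d_\sX \times \GL_d)/\Sigma_d, \]
  where $\Sigma_d$ permutes the factors of $U^d_\sX$ and acts on $\GL_d$ by multiplication by permutation matrices.
  The morphism $U_d \to \sX$ is smooth.

  We claim that $\coprod_d U_d \to \sX$ admits Nisnevich-local sections.
  A morphism $T \to \sX$ from a scheme lifts to $U$ over some étale surjection $V \to T$.
  Every point of $T$ has an étale neighbourhood $T'$ with trivial residue field extension, over which $V$ contains an open subscheme $T''$ that is finite étale of some degree $d\ge 1$.
  The $\Sigma_d$-torsor $P = \mathrm{Isom}(\{1,\dots,d\},T'')$ over $T'$ maps equivariantly to $U^d_\sX$.
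  After shrinking $T'$ the induced $\GL_d$-torsor is trivial, so $P$ also maps equivariantly to $\GL_d$.
  Passing to quotients gives a lift $T' \to U_d$.

  Suppose $\sX$ is an algebraic space.
  Then $U_d \to (U^d \times \GL_d)/\Sigma_d$ is a monomorphism locally of finite type whose target is a scheme, so $U_d$ is a scheme \cite[Tag~0418]{Stacks}.
  Suppose $\sX$ is $n$-Artin with $n \ge 1$.
  Then $U^d_\sX \times \GL_d$ is $(n-1)$-Artin, and it is the base change of $U_d \to \GL_d/\Sigma_d$ along an étale surjection of schemes.
  Hence $U_d$ is $(n-1)$-Artin, and we conclude by induction.
\end{proof}

\subsubsection{}\label{sssec:Em}
Let $\cE_0$ be the class of schematic morphisms in $\Art$, and $\cE_m$ the class of morphisms with diagonal in $\cE_{m-1}$.
These classes are increasing and closed under composition, base change and diagonals.
Factoring $f$ through its graph shows that $gf \in \cE_{m-1}$ and $g \in \cE_m$ imply $f \in \cE_{m-1}$.

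Let $\Art_m$ consist of the stacks $\sX$ with $\sX \to \pt$ in $\cE_m$.
Then $\Art_0 = \Sch$, and $\Art_{n+1}$ contains all $n$-Artin stacks.
Each $\Art_m$ is closed under finite limits, and every morphism from an object of $\Art_{m-1}$ to an object of $\Art_m$ lies in $\cE_{m-1}$.

\subsection{Existence and uniqueness}

Let $\D^*_!$ be a presentable weave on $\Sch$ with Nisnevich descent.

\subsubsection{Existence}\label{sssec:exist}
Consider the context where $\cC = \Sch$ and the coverings are the Nisnevich covering morphisms.
By Proposition~\ref{prop:atlas} and induction on $m$, the objects of $\Art_m$ are $m$-Artin for this context.
The two notions of smoothness agree, since both can be tested on atlases as in that proposition.
Restricting the extension of Theorem~\ref{thm:khan} to $\Art$, we obtain a presentable weave whose underlying presheaf is right Kan extended from $\Sch$.

Its value on $\sX$ is the limit of $\D$ over all smooth $\sX$-schemes.
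A Zariski sheaf on smooth $\sX$-schemes is right Kan extended from the affine ones (apply \cite[Lem.~C.3]{Hoyois}, passing through the separated ones), hence also from those of finite type.
So this limit is \eqref{eq:lisse}.

Note that the extension takes disjoint unions to products, and that $p^*$ is conservative whenever $p$ admits Nisnevich-local sections.

\subsubsection{Uniqueness}
Consider any extension as in \ref{A:weave}.
The canonical map from its underlying presheaf to the right Kan extension of $\D^*$ is invertible, as both are given by \eqref{eq:lisse}.
In particular this presheaf is right Kan extended from each $\Art_{m-1}$.
By Proposition~\ref{prop:LZM}\ref{LZM:obj}, the restriction of the weave to $(\Art_m,\cE_{m-1})$ is determined by its restriction to $\Art_{m-1}$.

Let $f : \sX \to \sY$ be a morphism in $\Art_m$ and $p : S \to \sX$ an atlas as in Proposition~\ref{prop:atlas}.
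Then $p$ and $fp$ lie in $\cE_{m-1}$ by (\ref{sssec:Em}), and $\D^!$ satisfies \v{C}ech descent along all base changes of $p$ by (\ref{sssec:cons}).
By Proposition~\ref{prop:LZM}\ref{LZM:mor}, the restriction to $\Art_m$ is determined by the restriction to $(\Art_m,\cE_{m-1})$.
Since $\Corr(\Art)$ is the filtered colimit of the $\Corr(\Art_m)$, uniqueness follows. \qed

\section{Proper axioms}

In this section we prove Theorem~\ref{thm:B}.
We write $\D^*_!$ also for the lisse extension of the given stable weave.

\subsection{Generation by proper schemes}

\begin{lem}\label{lem:generate}
  Let $X$ be a proper algebraic space over an affine scheme $Y$.
  There is a proper $Y$-scheme $\widetilde{X}$ and a $Y$-morphism $h : \widetilde{X} \to X$ such that the image of $h_*$ generates $\D(X)$ as a stable subcategory.
  The same holds after base change along any morphism from an Artin stack to $Y$.
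\end{lem}
\begin{proof}
  By \cite[Prop.~5.7.6]{RG} or \cite[Thm.~3.4.2.1]{SAG}, there are opens $\varnothing = U_0 \subseteq \dots \subseteq U_m = X$ and étale morphisms $V_i \to U_i$, with $V_i$ affine, which are isomorphisms over the reduced complement of $U_{i-1}$.
  For $w : W \to U_i$ étale write $[W] = w_\sharp\un$.
  The square
  \[\begin{tikzcd}
    {[U_{i-1}\times_{U_i} V_i]} \ar{r}\ar{d} & {[V_i]} \ar{d}\\
    {[U_{i-1}]} \ar{r} & {[U_i]}
  \end{tikzcd}\]
  is cocartesian.
  Indeed, this can be checked over $U_{i-1}$ and over $V_i$.
  Over $U_{i-1}$ it is obvious.
  Over $V_i$ it follows from radditivity, because $V_i \times_{U_i} V_i$ is the disjoint union of the diagonal and a subscheme lying over $U_{i-1}$.
  Let $V = \coprod_i V_i$ and $v : V \to X$.
  By induction on $i$, the object $\un_X$ lies in the stable subcategory generated by the image of $v_\sharp$.

  Embed $V$ as an open subscheme of a projective $Y$-scheme $\overline{V}$.
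  The closure of the graph of $v$ in $\overline{V}\times_Y X$ is proper over $\overline{V}$ and is an isomorphism over $V$.
  By \cite[Cor.~5.7.12]{RG} it is dominated by a $V$-admissible blow-up $\widetilde{X}$ of $\overline{V}$.
  Thus $\widetilde{X}$ is a proper $Y$-scheme, and $v$ factors through a morphism $h : \widetilde{X} \to X$, which is proper and schematic.
  By (\ref{sssec:twist}), the image of $v_\sharp$ is that of $v_!$, hence is contained in that of $h_!$, which is that of $h_*$.

  The stable subcategory generated by the image of $h_*$ therefore contains $\un_X$.
  It is a $\otimes$-ideal by (Pr2), so it is all of $\D(X)$.
  By (Pr3) for $h$, the condition that it contains the unit is stable under base change.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $f : X \to Y$ be a proper representable morphism of Artin stacks, and consider a square \eqref{eq:square}.
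All $*$-direct images commute with smooth inverse image, by transposing (Sm3).
The base changes of the smooth affine charts of $Y$ form a conservative family on every stack over $Y$, by Proposition~\ref{prop:atlas} and (\ref{sssec:exist}).
To check (Pr1)--(Pr4) we may thus assume that $Y$ is an affine scheme.
Choose $h$ as in Lemma~\ref{lem:generate}; the proper axioms hold for $h$ and for $fh$.

The objects $\sF$ for which $f_*(\sF \otimes -)$ preserves colimits form a stable subcategory.
It contains the image of $h_*$, since $f_*(h_*\sG \otimes -) \simeq (fh)_*(\sG \otimes h^*(-))$.
So it contains $\un_X$, which is (Pr1).

In each of (Pr2), (Pr3) and (Pr4), the exchange map for $fh$ is the pasting of those for $f$ and for $h$.
Hence the exchange map for $f$ is invertible on the image of $h_*$; in the case of (Pr4), $h$ is replaced here by its base change to $Y'$.
Being a transformation of exact functors, it is invertible by Lemma~\ref{lem:generate}.

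Finally, a section $i$ of $g$ is a closed immersion, so $g_*i_! \simeq g_*i_* \simeq \id$ by (\ref{sssec:twist}).
This is (Pr5). \qed

\section{Necessity of Nisnevich descent}
\label{sec:nec}

\subsection{Saturated sieves}

\subsubsection{}
For $T \in \Sch$ let $\Sm_T$ be the category of smooth $T$-schemes and all $T$-morphisms.
A \emph{sieve} in $\Sm_T$ is a full subcategory $\cN$ containing every object that maps to an object of $\cN$.
It is \emph{Zariski-local} if it contains every object having an open covering by objects of $\cN$.
We say that a morphism from a scheme to an Artin stack $\sX$ \emph{factors through a chart} if it factors through some $(S,s) \in \Lis_\sX$.

\begin{defn}
  A sieve $\cN \subseteq \Sm_T$ is \emph{saturated} if it satisfies:
  \begin{enumerate}[label={(S\arabic*)},leftmargin=3em]
    \item\label{S1}
    $\cN$ is closed under finite disjoint unions, including the empty one.

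    \item\label{S2}
    Let $T_1 \in \Sm_T$ and let $T_1 \to \sX$ be a morphism to a Deligne--Mumford stack.
    If $\cN$ contains every $T' \in \Sm_{T_1}$ for which $T' \to \sX$ factors through a chart, then $T_1 \in \cN$.
  \end{enumerate}
\end{defn}

Both saturation and Zariski-locality are inherited by the restriction of $\cN$ to $\Sm_{T_1}$, for any $T_1 \in \Sm_T$.
The geometric content of Theorem~\ref{thm:A} lies in the next two statements, proved in Subsects.~\ref{ssec:nis} and \ref{ssec:zar}.

\begin{prop}\label{prop:nis}
  Let $k$ be any ring and $\cN \subseteq \Sm_T$ a saturated Zariski-local sieve.
  If $\cN$ contains a Nisnevich covering family of $T$, then $T \in \cN$.
\end{prop}

\begin{prop}\label{prop:zar}
  If $k$ is a Nagata ring, every saturated sieve is Zariski-local.
\end{prop}

\subsubsection{End of the proof of Theorem~\ref{thm:A}}
Assume \ref{A:weak}.
Let $\phi$ be a morphism in $\D(T)$, and $\cN \subseteq \Sm_T$ the sieve of schemes over which $\phi$ becomes invertible.
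We claim that $\cN$ is saturated.
Condition \ref{S1} holds by radditivity.

Let $x : T_1 \to \sX$ satisfy the hypothesis of \ref{S2}, and let $\phi_1$ be the inverse image of $\phi$ on $T_1$.
For $(S,s) \in \Lis_\sX$ consider the projections $p : T_1 \times_\sX S \to T_1$ and $y : T_1\times_\sX S \to S$.
Every object of $\Lis_{T_1\times_\sX S}$ belongs to $\cN$, so $p^*\phi_1$ is invertible.
By (Sm2) and (Sm3),
\[ \phi_1 \otimes x^*s_\sharp\sG \simeq p_\sharp(p^*\phi_1 \otimes y^*\sG) \]
is invertible for every $\sG \in \D(S)$.
As the $s^*$ are jointly conservative, the objects $s_\sharp\sG$ generate $\D(\sX)$ under colimits.
Hence $\phi_1 \simeq \phi_1 \otimes x^*\un_\sX$ is invertible, which proves the claim.

If $k$ is Nagata, $\cN$ is Zariski-local by Proposition~\ref{prop:zar}.
If $\D^*$ satisfies Zariski descent, this is clear.
In both cases Proposition~\ref{prop:nis} shows that Nisnevich covering families are conservative, and \ref{A:nis} follows from Lemma~\ref{lem:desc}. \qed

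\begin{cor}\label{cor:coarsest}
  Let $\tau$ be a Grothendieck topology on $\Sch$ in which finite disjoint unions are covered by their summands.
  Assume that $k$ is Nagata or that $\tau$ is finer than the Zariski topology.
  Then $\tau$ is finer than the Nisnevich topology if and only if every morphism from a scheme to an Artin stack factors through a chart $\tau$-locally.
\end{cor}
\begin{proof}
  One direction follows from Proposition~\ref{prop:atlas}.
  For the other, fix a Nisnevich covering of $T$, and let $\cN$ consist of the $T_1 \in \Sm_T$ over which it becomes a $\tau$-covering.
  Given $T_1 \to \sX$, the identity of $T_1$ lifts $\tau$-locally to some $T_1\times_\sX S$ with $S \in \Lis_\sX$, and then to a chart of the latter.
  So $\cN$ is saturated, and the two propositions apply.
\end{proof}

\subsection{Test stacks}

\subsubsection{}\label{sssec:test}
Let $\pi : C \to B$ be a finite morphism in $\Sch$.
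Denote by $\sX_\pi$ the stack over $B$ sending a $B$-scheme $T$ to the groupoid of $\bZ$-torsors on $T\times_B C$.
Direct image of abelian étale sheaves along a finite morphism is exact and commutes with base change.
Thus every such torsor is trivial étale-locally on $T$, and $\sX_\pi$ is the classifying stack of the étale group algebraic space over $B$ that represents $\pi_*\bZ$.
In particular, $\sX_\pi$ is a Deligne--Mumford stack, étale over $B$.
For a chart $S \to \sX_\pi$, the scheme $S\times_B C$ is smooth over $C$.

\subsubsection{}\label{sssec:double}
Let $Z_0$ and $Z_1$ be disjoint closed subsets of a scheme $W$.
We say they are \emph{separated} in a $W$-scheme $W'$ if some open and closed subset of $W'$ contains the preimage of $Z_1$ and misses that of $Z_0$.

A \emph{double} of $W$ along $Z = Z_0 \cup Z_1$ is a separated morphism $Y \to W$ with two sections $\sigma_0,\sigma_1$ whose images cover $Y$ and whose equalizer has underlying set $Z$.
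Over $W \smallsetminus Z$ the two images are disjoint, so there is a locally constant function $c$ equal to $i$ on the image of $\sigma_i$.
Define a $\bZ$-torsor $\xi$ on $Y$ by gluing: it has a section $s_0$ over $W \smallsetminus Z_1$ and a section $s_1$ over $W \smallsetminus Z_0$, and $s_0 = s_1 + c$ over $W \smallsetminus Z$.

\begin{lem}\label{lem:double}
  Let $W'$ be a $W$-scheme.
  Suppose there is an isomorphism $\theta : \sigma_0^*\xi \to \sigma_1^*\xi$ on $W'$ which is the identity at all points over $Z$.
  Then $Z_0$ and $Z_1$ are separated in $W'$.
  This applies in particular if $\xi$ is trivial on $Y\times_W W'$.
\end{lem}
\begin{proof}
  Define locally constant functions $\lambda_i$, on the open subset of $W'$ where $s_i$ is defined, by $\sigma_1^*s_i = \theta(\sigma_0^*s_i) + \lambda_i$.
  Then $\lambda_i$ vanishes over $Z_i$, and $\lambda_0 = \lambda_1 + 1$ on the overlap.
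  So $\lambda_0$ and $\lambda_1+1$ glue to a locally constant function on $W'$ which is $0$ over $Z_0$ and $1$ over $Z_1$.
\end{proof}

When $k$ is not normal, $\bZ$-torsors on smooth $k$-schemes need not be trivial.
The following substitute holds over any ring.

\begin{lem}\label{lem:diagonal}
  Let $\zeta$ be a $\bZ$-torsor on a smooth affine $k$-scheme $S$.
  On some open neighbourhood of the diagonal in $S\times S$ there is an isomorphism $\pr_1^*\zeta \to \pr_2^*\zeta$ which restricts to the identity on the diagonal.
\end{lem}
\begin{proof}
  The torsor $Q = \mathrm{Isom}(\pr_1^*\zeta,\pr_2^*\zeta)$ is étale and separated over $S \times S$, hence is a scheme.
  Through $\pr_1$ it is smooth and separated over $S$, and the identity defines a section $e$.
  Let $Q^\circ$ be the union of the connected components of the fibres of $Q \to S$ that meet $e$.
  These components are irreducible, so $Q^\circ$ is the union of the analogous subsets $U^\circ$, where $U$ runs over the quasi-compact opens of $Q$ containing $e(S)$.
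  Each $U^\circ$ is open by \cite[15.6.5]{EGA}, hence so is $Q^\circ$.

  The fibres of $\pr_1 : S\times S \to S$ are normal, so the torsor $Q$ is trivial on each of them.
  Therefore the étale morphism $Q^\circ \to S\times S$ is an open immersion on each fibre over $S$, and so is an open immersion.
  Its inverse is the required section of $Q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nis}}\label{ssec:nis}

\subsubsection{}
Let $U \subseteq T$ be the largest open belonging to $\cN$, and $Z$ its reduced complement.
Suppose $Z$ is nonempty, and let $z$ be the generic point of one of its irreducible components.
We will show that a neighbourhood of $z$ belongs to $\cN$, which is a contradiction.
We may shrink $T$ around $z$ at will.

There is an étale $T$-scheme $V \in \cN$ with a section over $\kappa(z) = \sO_{Z,z}$.
After shrinking $T$ and $V$, we may assume that $T = \Spec(R)$, that this section extends to $Z$, and that $V$ is standard étale over $T$.
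Thus $V$ is open in
\[ W = \Spec R[t]/(F), \]
with $F$ monic of some degree $n \ge 1$ and $F'$ invertible on $V$.
Translating $t$ by an element of $R$, we may assume that the section over $Z$ is $t=0$.
Write $F = a + tH$ with $a \in R$.
Then $a$ vanishes on $Z$, and $H(0) = F'(0)$ is invertible on $Z$, hence on $T$ after shrinking.
So the closed subsets $Z_0 = \{H=0\}$ and $Z_1 = \{t=0\}$ of $W$ are disjoint, and their union is $\{a=0\}$.

\subsubsection{}
Let $B = \Spec k[a_0,\dots,a_{n-1},b_0,b_1]$, and let $C \subseteq B\times\bA^2$ be defined by
\[ t^n + a_{n-1}t^{n-1} + \dots + a_0 = 0, \qquad y^2 + b_1y + b_0 = 0. \]
The projection $\pi : C \to B$ is finite.
Eliminating $a_0$ and $b_0$ shows that $C \simeq \bA^{n+2}$.
The polynomials $F(t)$ and $y(y-a)$ define a morphism $T \to B$, and
\[ Y := T\times_B C = \Spec \sO_W[y]/(y(y-a)) \]
is a double of $W$ along $Z_0\cup Z_1$, with sections $y=0$ and $y=a$.
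The torsor $\xi$ of (\ref{sssec:double}) defines a morphism $T \to \sX_\pi$.

By \ref{S2}, it is enough to show that $T' \in \cN$ whenever $T' \in \Sm_T$ and $T' \to \sX_\pi$ factors through a chart $S$.
Since $\cN$ is Zariski-local, we may assume that $S$ is affine.
Let $Z'$, $W'$, $Y'$ denote base changes to $T'$.
The open $T' \smallsetminus Z'$ maps to $U$, so it belongs to $\cN$.
We may therefore replace $T'$ by any open neighbourhood of $Z'$.

\subsubsection{}
The affine scheme $\widetilde{S} = S\times_B C$ is smooth over $k$.
The factorization provides a $\bZ$-torsor $\zeta$ on $\widetilde{S}$ and a morphism $\rho : Y' \to \widetilde{S}$ with $\rho^*\zeta \simeq \xi|_{Y'}$.
The morphism
\[ (\rho\sigma_0,\rho\sigma_1) : W' \to \widetilde{S}\times\widetilde{S} \]
sends the preimage of $Z'$ into the diagonal.
As $W' \to T'$ is closed, we may shrink $T'$ around $Z'$ so that this morphism lands in the neighbourhood given by Lemma~\ref{lem:diagonal}.
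By Lemma~\ref{lem:double}, there is then an open and closed subscheme $E \subseteq W'$ which contains $\{t=0\}$ and misses $\{H=0\}$.

\subsubsection{}\label{sssec:rankone}
The morphism $E \to T'$ is finite locally free.
At a point of $Z'$ with residue field $\kappa$, the fibre of $W'$ is the spectrum of $\kappa[t]/(t) \times \kappa[t]/(H)$, and the fibre of $E$ is the first factor.
That fibre has rank one and maps into $V$.
Hence, after shrinking $T'$ around $Z'$, the morphism $E \to T'$ is invertible and $E \to W$ lands in $V$.
We obtain a $T$-morphism $T' \to V$, so $T' \in \cN$. \qed

\subsection{Proof of Proposition~\ref{prop:zar}}\label{ssec:zar}

Assume that $k$ is Nagata.
We can no longer localize on $T$, so the test stacks have to be built globally.
We do this by pinching a normal cone, in the sense of \cite{Ferrand}.

\begin{lem}\label{lem:sep}
  Let $T$ be of finite type, $\cN \subseteq \Sm_T$ a saturated sieve, and $W \to T$ a finite morphism.
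  Let $T_1 \in \Sm_T$, and let $Z_0$ and $Z_1$ be disjoint closed subsets of $W\times_T T_1$.
  Suppose $\cN$ contains every $T' \in \Sm_{T_1}$ such that $Z_0$ and $Z_1$ are separated in $W\times_T T'$.
  Then $T_1 \in \cN$.
\end{lem}
\begin{proof}
  \emph{Case 1: $W$ is normal.}
  Then $W\times_T T_1$ is normal.
  Quasi-compactness of $T$ will not be used in this case, so we may assume $T_1 = T$.

  Let $I$ be the radical ideal of $Z_0\cup Z_1$.
  Let $C$ be the relative spectrum over $W$ of the integral closure of the Rees algebra $\bigoplus_{n\ge 0} I^n y^n$ in $\sO_W[y]$, namely
  \[ \sO_C = \bigoplus_{n \ge 0} \overline{I^n}\, y^n \subseteq \sO_W[y]. \]
  The scheme $C$ is normal because $\sO_W[y]$ is.
  It is of finite type over $W$ because $k$ is Nagata.
  (On components of $W$ where $I=0$ we have $C = W$; on the others $C$ is the normalization of the spectrum of the Rees algebra.)

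  Setting $y=0$ and $y=1$ defines two sections of $C \to W$.
  Their equalizer is defined by $\sum_{n\ge 1}\overline{I^n} = I$.
  So the union $Y \subseteq C$ of their images is a double of $W$ along $Z_0\cup Z_1$.
  It is finite over $T$.

  View $\sO_C$ and $\sO_Y$ as quasi-coherent $\sO_T$-algebras and set
  \[ B = \Spec_T(\sO_C \times_{\sO_Y} \sO_T). \]
  The kernel $J$ of $\sO_C \to \sO_Y$ is an ideal of both $\sO_B$ and $\sO_C$, and $\sO_B/J = \sO_T$.
  This gives a closed immersion $T \to B$ with $T\times_B C = Y$.
  Since $\sO_C/J$ is finite over $\sO_B/J$, the morphism $\pi : C \to B$ is finite.
  Thus $\sO_B \subseteq \sO_C\times\sO_T$ is a finite extension, and $B$ is of finite type over $T$ by the Artin--Tate lemma.

  The torsor $\xi$ on $Y$ now defines a morphism $T \to \sX_\pi$.
  Suppose $T' \in \Sm_T$ and $T' \to \sX_\pi$ factors through a chart $S$.
  Then the restriction of $\xi$ to $Y\times_T T'$ is pulled back from the normal scheme $S\times_B C$, so it is trivial.
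  By Lemma~\ref{lem:double} and the hypothesis, $T' \in \cN$.
  We conclude by \ref{S2}.

  \emph{Case 2: $W$ is arbitrary.}
  We may assume that $W$ is reduced and nonempty.
  By noetherian induction we may also assume that the lemma holds, for all choices of $T_1$, $Z_0$ and $Z_1$, for every closed subscheme of $W$ other than $W$.
  The normalization $\nu : \widetilde{W} \to W$ is finite, and is an isomorphism outside a nowhere dense closed subset $F \subseteq W$.

  By the lemma for $F$, it suffices to show that $T_2 \in \cN$ whenever $T_2 \in \Sm_{T_1}$ and $F\times_T T_2$ is a disjoint union of closed subsets $F_0$ and $F_1$, with $F_i$ containing the points over $Z_i$.
  Let $Z_i' \subseteq W\times_T T_2$ be the union of $F_i$ and the preimage of $Z_i$.
  These two closed subsets are disjoint.

  By Case~1 for $\widetilde{W}$, it suffices in turn to show that $T_3 \in \cN$ whenever $T_3 \in \Sm_{T_2}$ and $\widetilde{W}\times_T T_3$ is a disjoint union of closed subsets $E_0$ and $E_1$, with $E_i$ containing the preimage of $Z'_i$.
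  The images of $E_0$ and $E_1$ in $W\times_T T_3$ are closed and cover it.
  They do not meet away from $F$, where $\nu$ is an isomorphism.
  They do not meet over $F$ either, since the entire preimage of $F_i$ lies in $E_i$.
  So $Z_0$ and $Z_1$ are separated in $W\times_T T_3$, and $T_3 \in \cN$ by hypothesis.
\end{proof}

\subsubsection{Conclusion}
Let $\cN \subseteq \Sm_T$ be saturated, and let $T_1 \in \Sm_T$ be covered by opens belonging to $\cN$.
Applying \ref{S2} to the identity of $T_1$, we see that it suffices to show that every quasi-compact open of $T_1$ belongs to $\cN$.
We may thus assume that $T_1 = T$ is of finite type.
By induction on the size of a finite subcovering, we may assume that $T = U_0\cup U_1$ with $U_0,U_1 \in \cN$.

Apply Lemma~\ref{lem:sep} with $W = T$ and $Z_i = T\smallsetminus U_i$.
A smooth $T$-scheme in which $Z_0$ and $Z_1$ are separated is the disjoint union of a $U_0$-scheme and a $U_1$-scheme, so it belongs to $\cN$ by \ref{S1}.
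Hence $T \in \cN$. \qed

\begin{rem}\label{rem:allcharts}
  Suppose that arbitrary smooth $\sX$-schemes are allowed in $\Lis_\sX$, as in \cite{Khan}.
  The proofs of Proposition~\ref{prop:nis} and Lemma~\ref{lem:sep} do not change.
  So \ref{A:weak} and Zariski descent still imply \ref{A:nis}.
  For Nagata $k$, condition \ref{A:weak} alone still gives Nisnevich descent on schemes of finite type: Lemma~\ref{lem:sep} yields locality for finite open coverings, and it directly supplies the subscheme $E$ used in (\ref{sssec:rankone}).
\end{rem}

\section{Example: a weave without lisse extension}
\label{sec:example}

In this section $k$ is a field and we prove Theorem~\ref{thm:C}.
The sheaves of our theory are Mackey functors on a category of decorated spans, reminiscent of the universal bivariant theory of \cite{Yokura}.
A degree condition on the decorations allows left adjoints along smooth morphisms of schemes, but obstructs them along $B\bZ \to \pt$.
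Until Subsect.~\ref{ssec:exweave}, schemes other than $\Spec(A)$ are of finite type.

\subsection{Points over a node}

\subsubsection{}\label{sssec:node}
Let $N$ be the curve obtained from $\mathbf{P}^1$ by identifying $0$ and $\infty$, and $A$ its local ring at the node.
An $A$-point of a scheme or algebraic stack over $k$ is \emph{singular} if it does not factor through any smooth $k$-scheme.
A point mapping to a singular point is singular.

The infinite chain of projective lines is a $\bZ$-torsor over $N$.
Its restriction to $\Spec(A)$ is connected, hence nontrivial.
So $\Spec(A) \to N \to B\bZ$ is a singular point of $B\bZ$.

\subsubsection{}
For $x \in C(A)$, the image of the closed point is a rational point of $C$, the \emph{centre} of $x$.
Write $\sO_x$ for the local ring there and $e(x)$ for its embedding dimension.
For a morphism $g : C \to M$, let $\nu(g,x)$ be the maximum of $n-r$ over all presentations
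\[ \sO_x \simeq \sO_{gx}[t_1,\dots,t_n]_{(\mathfrak{m},t_1,\dots,t_n)}/(f_1,\dots,f_r) \]
of $\sO_x$ as an algebra over the local ring $(\sO_{gx},\mathfrak{m})$.

\begin{lem}\label{lem:nu}\leavevmode
  \begin{thmlist}
    \item\label{nu:bound}
    The maximum exists, and $\nu(g,x) \le e(x) - e(gx)$.

    \item\label{nu:funct}
    We have $\nu(hg,x) \ge \nu(g,x) + \nu(h,gx)$, and $\nu$ does not decrease under base change.

    \item\label{nu:smooth}
    We have $\nu \ge \delta$ for a smooth morphism of relative dimension $\delta$, and $\nu \ge -\delta$ for a section of such a morphism.

    \item\label{nu:sing}
    If $x \in C(A)$ is singular, then $\nu(C \to \pt,x) < e(x)$.
  \end{thmlist}
\end{lem}
\begin{proof}
  Presentations exist because the centres are rational points, and each gives $e(x) \ge e(gx) + n - r$.
  Presentations can be composed and base changed.
  A smooth morphism is locally standard smooth, and a section is locally cut out by $\delta$ equations.
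  If $x$ is singular then $\sO_x$ is not regular, so $n - r \le \dim\sO_x < e(x)$.
\end{proof}

\subsection{Decorated spans}

\subsubsection{}
For a scheme $P$, let $\Omega(P)$ be the abelian group generated by symbols $[C,\varphi]$, where $C$ is a $P$-scheme and $\varphi : C(A) \to \bZ[z^{\pm 1}]$ is any function.
The relations are additivity in $\varphi$, and $[C,\varphi] = [U,\varphi|_{U(A)}]$ for every open immersion $U \to C$ such that $\varphi$ vanishes outside $U(A)$.

For a scheme $T$, define a $\bZ$-linear category $\cR(T)$ whose objects are the $T$-schemes, with
\[ \Hom(M,M') = \Omega(M\times_T M'), \qquad [C',\varphi']\circ[C,\varphi] = [C\times_{M'}C',\varphi\varphi']. \]
It is symmetric monoidal under fibred product over $T$, the functions again being multiplied.
Every $T$-morphism $M \to M'$ has a graph $[M,1] : M \to M'$ and a transposed graph $[M,1] : M' \to M$.

\subsubsection{}\label{sssec:adj}
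For $f : T' \to T$ we have the symmetric monoidal base change functor $f^* : \cR(T) \to \cR(T')$, pseudofunctorial in $f$, and the forgetful functor $f_\circ : \cR(T') \to \cR(T)$.
The identification $M'\times_{T'}(M\times_T T') = M'\times_T M$ makes $f_\circ$ both left and right adjoint to $f^*$.
The unit and counit of $f_\circ \dashv f^*$ are the graphs of
\begin{equation}\label{eq:units}
  M' \to M'\times_T T', \qquad M\times_T T' \to M.
\end{equation}
The counit and unit of $f^* \dashv f_\circ$ are their transposes.

If $f$ is smooth, with relative dimension function $\delta$, we modify the adjunction $f_\circ \dashv f^*$ by the automorphism $z^{\delta}$ of $f^*$.
That is, we multiply the unit by $z^{-\delta}$ and the counit by $z^{\delta}$.
We write $f_\sharp$ for $f_\circ$ with this structure of left adjoint, and $f_*$ for $f_\circ$ as right adjoint.

The projection and base change maps for $f_\sharp$ and $f_*$ are graphs of the canonical isomorphisms between iterated fibred products.
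The same holds for the exchange map
\begin{equation}\label{eq:sharpstar}
  f_\sharp p_* \to q_* g_\sharp
\end{equation}
of a square \eqref{eq:square} with $f$ smooth.
Indeed, each of these maps that involves a $\sharp$-adjunction uses one unit and one counit, so the powers of $z$ cancel.

\begin{defn}
  The category $\cK(T)$ has as objects the pairs $(M,\varepsilon)$, with $M$ a $T$-scheme and $\varepsilon \in \{0,1\}$.
  The morphisms $(M,\varepsilon) \to (M',\varepsilon')$ form the subgroup of $\Omega(M\times_T M')$ generated by the \emph{admissible} symbols.
  These are the $[C,\varphi]$ such that, whenever $\varphi(x) \ne 0$:
  \begin{enumerate}[label={(\alph*)}]
    \item the highest exponent $\deg\varphi(x)$ of $z$ in $\varphi(x)$ is at most $\nu(C \to M',x)$;
    \item if $\varepsilon < \varepsilon'$, then $x$ is singular.
  \end{enumerate}
\end{defn}

\subsubsection{}
Set $(M,\varepsilon)\otimes(M',\varepsilon') = (M\times_T M',\varepsilon\varepsilon')$, and let $f^*$ and $f_\circ$ leave $\varepsilon$ unchanged.
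Admissible symbols are closed under composition, tensor product, $f^*$ and $f_\circ$.
For (a) this is Lemma~\ref{lem:nu}\ref{nu:funct}.
For (b), if $\varepsilon$ increases along a composite or a tensor product then it increases along one of the factors, and a point mapping to a singular point is singular.

Transposed graphs with $\varepsilon = \varepsilon'$ are admissible; in particular so are graphs of isomorphisms.
For $f$ smooth, the first morphism in \eqref{eq:units} is a section of a smooth morphism of relative dimension $\delta$, and the second is smooth of relative dimension $\delta$.
So the modified unit and counit are admissible by Lemma~\ref{lem:nu}\ref{nu:smooth}.
Thus $\cK(T)$ is symmetric monoidal with unit $(T,1)$, and it inherits the adjunctions $f_\sharp \dashv f^*$ ($f$ smooth) and $f^* \dashv f_*$ ($f$ arbitrary), together with all the exchange isomorphisms of (\ref{sssec:adj}).

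\subsubsection{}\label{sssec:exD}
Let $\D(T)$ be the derived $\infty$-category of additive presheaves of abelian groups on $\cK(T)$, with the Day convolution product.
It is stable and presentable, and is generated under colimits and shifts by the objects of $\cK(T)$.
The functors and adjunctions above extend to colimit-preserving functors and adjunctions between them.
The exchange maps remain invertible, since they are so on generators.
Hence $\D^*$ satisfies (Sm1)--(Sm3) for smooth morphisms and (Pr1)--(Pr3) for \emph{all} morphisms, the maps \eqref{eq:sharpstar} are invertible, and $f_\sharp \simeq f_*$ as functors when $f$ is smooth.

The presheaf $\D^*$ is radditive, since $\Omega(\varnothing) = 0$ and disjoint unions are direct sums in $\cK(T)$.
Let $(j_i : U_i \to T)_i$ be a finite open covering.
As $A$ is local, the constant function $1$ on $T(A)$ is a sum of characteristic functions $\chi_i$ of subsets of the $U_i(A)$.
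Then $\id_{\un} = \sum_i [U_i,\chi_i]$ factors through $\bigoplus_i j_{i,\sharp}\un$.
By (Sm2), every $\sF$ is a retract of $\bigoplus_i j_{i,\sharp}j_i^*\sF$.
So the $j_i^*$ are jointly conservative.

\subsection{The weave}\label{ssec:exweave}

\begin{prop}\label{prop:exweave}
  The right Kan extension of $\D^*$ from schemes of finite type to $\Sch$ underlies a stable presentable weave satisfying Zariski descent.
\end{prop}
\begin{proof}
  Let $\cC \subseteq \Sch$ consist of the disjoint unions of schemes of finite type.
  On $\cC$ the extension is $\D(\coprod_i T_i) = \prod_i\D(T_i)$.
  For $f$ quasi-compact, $f_*$ is computed over each component of the target.
  For $f$ smooth, $f_\sharp$ is the direct sum of the contributions of the components of the source.
  All these functors preserve direct sums.
  Hence (Sm1)--(Sm3) hold for smooth morphisms, (Pr1)--(Pr3) hold for quasi-compact morphisms, and \eqref{eq:sharpstar} is invertible for $q$ quasi-compact.

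  Call a morphism in $\cC$ a \emph{fold} if it maps each connected component isomorphically onto a connected component.
  Folds and quasi-compact morphisms are each closed under composition, base change and diagonals.
  Every morphism $X \to Y$ is a quasi-compact morphism followed by a fold, namely $\coprod_i X_i \to \coprod_i Y_i \to Y$, where the $X_i$ are the components of $X$ and $Y_i$ is the component of $Y$ receiving $X_i$.
  We apply the construction of \cite[Prop.~A.5.10]{Mann} to the presheaf $T \mapsto \D(T)^\op$, with the quasi-compact morphisms as the class $I$ and the folds as the class $P$.
  Its hypotheses are this factorization, the base change and projection formulas for the two classes, and the invertibility of \eqref{eq:sharpstar} for $f \in P$ and $q \in I$.
  Taking opposites again, we get a presentable preweave on $\cC$ with $q_! = q_*$ for $q$ quasi-compact and $q_! = q_\sharp$ for $q$ a fold, whose base change isomorphisms are the exchange maps.

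  It suffices to check (Sm4) and (Pr4) for $q$ in one of these two classes.
  The map in question is then either an instance of \eqref{eq:sharpstar} or the functoriality isomorphism for $\sharp$- or $*$-direct images.
  A section $i$ of a morphism $g$ is quasi-compact, so $g_*i_! \simeq \id$.
  If $g$ is smooth, then $g_\sharp i_! \simeq \id$ as well: over a component of the target, $i$ lands in one component of the source, and there $g_\sharp \simeq g_*$.
  So we have a weave on $\cC$.

  Take the coverings in $\cC$ to be the surjective local isomorphisms.
  The weave satisfies \v{C}ech descent along them by (\ref{sssec:exD}) and (\ref{sssec:cons}).
  Every object of $\Sch$ is quasi-separated, hence $1$-Artin for this context, and proper morphisms in $\Sch$ are representable in $\cC$.
  Theorem~\ref{thm:khan} thus gives the weave on $\Sch$.
  It inherits radditivity and the conservativity of open coverings, so it satisfies Zariski descent by Lemma~\ref{lem:desc}.
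\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Extend the presheaf $\D^*$ to Artin stacks by right Kan extension.
Thus $\D(\sX)$ is the limit of the $\D(T)$ over all morphisms $\xi : T \to \sX$ with $T$ of finite type.

\begin{prop}\label{prop:fail}
  Let $f : \sX \to \pt$ be an algebraic stack with a singular $A$-point.
  Then $f^*$ has no left adjoint satisfying the projection formula.
\end{prop}

By (\ref{sssec:node}) this applies to $B\bZ$.
It follows from (\ref{sssec:exist}) that the weave of Proposition~\ref{prop:exweave} does not satisfy Nisnevich descent, and then from Theorem~\ref{thm:A} that it has no extension given by \eqref{eq:lisse}.
So the proposition implies Theorem~\ref{thm:C}.

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
  \emph{Step 1: an idempotent on $\sX$.}
  For $\xi : T \to \sX$, let $\chi_\xi$ be the characteristic function of the set of $x \in T(A)$ such that $\xi x$ is singular.
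  The idempotent endomorphisms $\varpi_\xi = [T,\chi_\xi]$ of $\un_T$ are compatible with inverse image.
  Since the endomorphism anima of $\un_T$ is discrete, they define an idempotent $\varpi$ of $\un_\sX$.
  Let $\sP$ be the corresponding direct summand, so that $\varpi$ factors as $\un_\sX \to \sP \to \un_\sX$.

  Let $u = (\pt,0) \in \D(\pt)$ and $\eta = [\pt,1] : \un \to u$.
  The function $\chi_\xi$ is supported on singular points, so $[T,\chi_\xi]$ is also a morphism $(T,0) \to (T,1)$.
  Its two composites with the inverse image of $\eta$ are both multiplication by $\varpi_\xi$.
  It follows that $\eta$ induces an isomorphism $\sP \simeq \sP\otimes f^*u$.

  \emph{Step 2: consequences of a left adjoint.}
  Suppose $f_\sharp$ exists and satisfies the projection formula, and set $\sH = f_\sharp\sP$.
  Then $\sH \simeq \sH\otimes u$, so $\sH$ lies in the localizing subcategory generated by the objects $(M,0)$.
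  By adjunction, $\sP \to \un_\sX$ factors through $f^*$ of a morphism $\sH \to \un$.

  Restrict the presheaf $\un$ to the full subcategory of $\cK(\pt)$ formed by the $(M,0)$, and choose a free resolution there.
  This gives a complex $L = (\cdots \to L_1 \to L_0)$ of direct sums of objects $(M,0)$, and a morphism $L \to \un$ whose cone is right orthogonal to all shifts of the $(M,0)$.
  Hence $\sH \to \un$ factors through $L$.

  For any $\xi : T \to \sX$, we conclude that $\varpi_\xi$ factors as $\un_T \to L_T \to \un_T$, where $L_T$ is the inverse image of $L$.
  It is computed termwise, so every morphism from the representable presheaf $\un_T$ to $L_T$ factors through finitely many summands of its term of degree zero.
  Thus $\varpi_\xi$ is a finite sum of composites
  \begin{equation}\label{eq:composite}
    (T,1) \to (M\times T,0) \to (T,1),
  \end{equation}
  where the first arrow is an admissible symbol $[C_1,\varphi_1]$ and the second is the base change of an admissible symbol $[C_2,\varphi_2] : (M,0) \to (\pt,1)$.

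  \emph{Step 3: a counting invariant.}
  Since $\sX$ is locally of finite presentation, we can choose $\xi : T \to \sX$ and $x_0 \in T(A)$ with $\xi x_0$ singular.
  Define a homomorphism $\mu : \Omega(T) \to \bZ$ by
  \[ \mu[C,\varphi] = \sum_x \bigl(\text{coefficient of $z^0$ in $\varphi(x)$}\bigr), \]
  where $x$ runs over the points of $C(A)$ above $x_0$ at whose centre $C \to T$ is étale.
  Such a point is determined by its centre, so the sum is finite.
  The defining relations of $\Omega(T)$ are respected.
  We have $\mu(\varpi_\xi) = \chi_\xi(x_0) = 1$.

  The composite \eqref{eq:composite} is $[C,\varphi]$ with $C = C_1\times_M C_2$ and $\varphi = \varphi_1\varphi_2$.
  Let $x = (x_1,x_2) \in C(A)$ lie above $x_0$, with image $m \in M(A)$, and suppose $\varphi(x) \ne 0$.
  Then $x_2$ is singular by condition (b).
  By condition (a) and Lemma~\ref{lem:nu}\ref{nu:bound},\ref{nu:sing},
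  \[ \deg\varphi_1(x_1) \le e(x_1) - e(m) - e(x_0), \qquad \deg\varphi_2(x_2) < e(x_2). \]
  Tangent spaces commute with fibred products, so $e(x) \ge e(x_1) + e(x_2) - e(m)$.
  Therefore
  \[ \deg\varphi(x) < e(x) - e(x_0). \]
  If $C \to T$ is étale at the centre of $x$, the right-hand side is zero, and $\varphi(x)$ has no constant term.
  So $\mu$ vanishes on every composite \eqref{eq:composite}.
  This contradicts $\mu(\varpi_\xi) = 1$.
\end{proof}

\begin{rem}\label{rem:BE}
  Let $E$ be an elliptic curve over $k$ with a rational point of infinite order.
  Pushing the torsor of (\ref{sssec:node}) along the resulting homomorphism $\bZ \to E$ gives a classical example of a torsor of infinite order (cf.\ \cite[Chap.~XIII]{Raynaud}).
  Indeed, a trivialization of a nonzero multiple over $\Spec(A)$ would give a nonconstant morphism to $E$ from a connected chain of localized rational curves.
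  An $E$-torsor on a connected smooth $k$-scheme has finite order: this holds at the generic point, and generic sections extend by Weil's theorem.
  So the smooth finitely presented stack $BE$ has a singular $A$-point, and Proposition~\ref{prop:fail} applies to it.
\end{rem}

\end{document}
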